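\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{mthm}[dfn]{Main Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cons}[dfn]{Consequence}
\newtheorem{ass}[dfn]{Assumption}

\def\proof{\par\medskip\noindent{\it Proof: }}
\def\qed{{\unskip\nobreak\hfil\penalty50\hskip1em\hbox{}\nobreak\hfil
 $\square$\parfillskip=0pt\finalhyphendemerits=0 \par\medskip}}
\def\R{\mathbb R}
\def\si{\sigma}
\def\tangle{\angle_{Tits}}
\def\tits{\partial_{Tits}}
\def\geo{\partial_{\infty}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\title{A short proof of Leeb's characterization of symmetric spaces
and Euclidean buildings of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
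\maketitle

\noindent
{\bf Abstract.}
Leeb proved that a locally compact, geodesically complete Hadamard space
whose Tits boundary is a connected thick irreducible spherical building
is a symmetric space or a Euclidean building. We give a short proof.
It rests on one computation with Busemann functions: the cross ratios of
the rank one space attached to a panel are, up to a factor, translation
lengths in the space attached to a neighboring panel. This forces these
spaces to be all trees or all manifolds. In the first case the axioms of
a Euclidean building can be read off. In the second we check directly
that the point reflections are isometries.

\tableofcontents

\section{Introduction}

\subsection{Main result and background}

Symmetric spaces of noncompact type and Euclidean buildings are the model
examples of Hadamard spaces, that is, of complete CAT(0) spaces. Their
ideal boundaries, equipped with the Tits angle metric, are spherical
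buildings. In rank one this only says that the Tits boundary is discrete,
a property shared by all Hadamard spaces of strictly negative curvature.
In higher rank it characterizes the model examples:

\begin{mthm}[Leeb {\cite[1.2]{Leeb}}]
\label{main}
Suppose that $X$ is a locally compact Hadamard space, that each geodesic
segment in $X$ lies on a complete geodesic, and that $\tits X$ is a
connected thick irreducible spherical building. Then $X$ is isometric to
a Riemannian symmetric space or to a Euclidean building. The first case
occurs exactly when geodesics in $X$ do not branch.
\end{mthm}

No group action is assumed. For Hadamard manifolds the theorem goes back
to Ballmann and Eberlein \cite{Eb}, Gromov \cite{BGS} and Burns and
Spatzier \cite{BS}. In the singular setting it is the last step of later
rigidity theorems, such as those of Caprace and Monod \cite{CM} and
Stadler \cite{St}, which quote it from \cite{Leeb}. Other metric
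characterizations of buildings are given in \cite{CL,BL}. Lytchak's
rigidity theory for spherical buildings \cite{Ly} is closely related to
the branching case. We do not know of a complete proof of \ref{main}
other than the original one.

That proof first constructs convex cores and analyzes rank one spaces
whose isometry groups are 2-transitive at infinity. If geodesics branch,
a topological study of the boundary then shows that panels of all types
behave alike. If they do not, the theory of topological buildings
\cite{BS} and a study of the dynamics at infinity show that the
automorphism group of the boundary is a semisimple Lie group, and $X$ is
compared with the symmetric space of this group.

The proof below needs none of these steps, and it uses no result of
\cite{Leeb}. Beyond the basic geometry of Hadamard spaces and buildings,
its one outside ingredient is the Gleason--Yamabe theorem, on which the
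original proof also relies. We use it only to see that a homogeneous
Hadamard space is Riemannian. The further results of \cite{Leeb}, on
boundary isomorphisms and Mostow rigidity, are not treated here.

\subsection{Around the argument}

Let $\tau$ be a panel of $\tits X$. The Busemann functions of the chambers
containing $\tau$ define a map $\pi_\tau$ from $X$ onto a geodesically
complete Hadamard space $Y_\tau$ with discrete Tits boundary. The space
$X$ is covered by convex subsets isometric to Euclidean space times
$Y_\tau$, which we call $\tau$-leaves.

Now let $\tau$ and $\tau'$ be two panels of a chamber, with dihedral angle
$\gamma$. The central observation is that {\em $\pi_\tau$ maps each
$\tau'$-leaf onto a single geodesic} (\ref{line}). Arc length on this
geodesic is an explicit function on the leaf. Composing four
perspectivities, one finds that the geodesic is translated by an isometry
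of $Y_\tau$ through $\cos\gamma$ times any cross ratio of $Y_{\tau'}$
(\ref{holonomy}).

If $Y_{\tau'}$ is not a tree, it has arbitrarily small positive cross
ratios. For $\gamma\ne\pi/2$ this makes $Y_\tau$ homogeneous, hence a
manifold, hence not a tree. By irreducibility the spaces $Y_\tau$ are
therefore all trees or all manifolds. In the first case an induction
along galleries gives the angle rigidity of a Euclidean building. In the
second case the same translations show that the point reflections of
$Y_\tau$ are isometries, and an induction along galleries transfers this
to $X$.

\medskip
Several ideas are borrowed. Panel trees of Euclidean buildings and the
action of projectivities on them are due to Tits \cite{Ti}; see also
\cite{KW}. The plan of studying a general $X$ through such a holonomy is
Leeb's, and our $Y_\tau$ replace his convex cores. The quadruple in
\ref{small} is that of his butterfly construction, and section
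\ref{branching} shortens the last step of his proof. The boundary
involutions of section \ref{nobranching} come from Gromov \cite{BGS}.
The link between cross ratios and translation lengths is classical, see
\cite{Ot}; for cross ratios and panel trees in the model spaces see
\cite{Bey,Pa}. Lemma \ref{cone} extends to $X$ the nestedness of Weyl
cones, known in symmetric spaces from \cite{KLP,KaL}. Proposition
\ref{homogeneous} is known and belongs to Berestovski\u\i's theory of
homogeneous length spaces \cite{Be}; we include a proof. What we believe
to be new is the construction of the leaves, the use of \ref{line} and
\ref{holonomy} to obtain the dichotomy, and the direct treatment of point
reflections in \ref{criterion} and \ref{symmetric}.

Section \ref{prelim} collects standard material. Section \ref{sechol}
constructs the spaces $Y_\tau$ and their translations, section
\ref{rankone} contains three lemmas on rank one spaces, and section
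\ref{final} proves the theorem.

\section{Preliminaries}
\label{prelim}

\subsection{Hadamard spaces}

Let $Z$ be a locally compact Hadamard space; its closed balls are compact.
A {\em line} is a complete geodesic. We write $x\xi$ for the ray from
$x$ to $\xi\in\geo Z$, and $b_\xi$ for a Busemann function of $\xi$. Ideal
points with $\angle_x(\xi,\hat\xi)=\pi$ are {\em $x$-antipodal}. The
following facts are standard, see \cite[Part II]{BH} and
\cite[section 2]{KL}.

\begin{itemize}
\item[(H1)]
The function $b_\xi$ is convex, and its derivative at $x$ along the ray
$x\eta$ is $-\cos\angle_x(\xi,\eta)$. As $x$ moves out along a ray
asymptotic to $\eta$, the angle $\angle_x(\xi,\eta)$ is nondecreasing and
tends to $\tangle(\xi,\eta)$. If $\angle_x=\tangle$ on $S\subset\geo Z$,
then the rays from $x$ to $S$ form a Euclidean cone over $S$.
\item[(H2)]
The space of directions $\Sigma_xZ$ is CAT(1). In particular its local
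geodesics of length $\pi$ are minimizing.
\item[(H3)]
Let $c$ be a line with ideal endpoints $\xi,\hat\xi$. The union $P(c)$ of
the lines parallel to $c$ is the minimum set of $b_\xi+b_{\hat\xi}$. Its
ideal boundary consists of the $\zeta$ with
$\tangle(\xi,\zeta)+\tangle(\zeta,\hat\xi)=\pi$. The union of all flats
parallel to a given flat $A$ is closed and convex, and splits as
$A\times Q$.
\item[(H4)]
Suppose that every segment extends to a line. Then every direction is the
direction of a ray, and
\[ d(x,y)=\max_{\xi\in\geo Z}\bigl(b_\xi(x)-b_\xi(y)\bigr). \]
The maximum is attained at $\xi$ if and only if $y$ lies on $x\xi$.
\end{itemize}

We call $\tits Z$ {\em discrete} if distinct ideal points have Tits angle
$\pi$. In this case any two ideal points $h\ne h'$ are joined by a line
\cite[II.9.21]{BH}. We then put $m(h,h')=\min(b_h+b_{h'})$ and define the
{\em cross ratio} of four cyclically ordered ideal points, with
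consecutive ones distinct, by
\[ \crr(h_0,h_1,h_2,h_3)=m(h_0,h_1)-m(h_1,h_2)+m(h_2,h_3)-m(h_3,h_0). \]
It does not depend on the normalization of the Busemann functions.

\subsection{Buildings}
\label{buildings}

We follow \cite[sections 3 and 4]{KL}. Let $B$ be a thick irreducible
spherical building of dimension $r-1\ge1$, with metric $\tangle$ and Weyl
group $W$. Its chambers are simplices of diameter at most $\pi/2$, any two
are joined by a gallery, and every unit $(r-1)$-sphere in $B$ is an
apartment. Let $\theta:B\to\Delta$ be the type map to the model chamber.
Join two panels of $\Delta$ if their dihedral angle, measured in the
Euclidean cone over $\Delta$, differs from $\pi/2$. Irreducibility means
that the resulting {\em Coxeter graph} is connected.

All antipodes of a point have the same type, and this defines an isometric
involution of $\Delta$. If $\hat\eta$ is an antipode of $\eta$, then
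\begin{equation}
\label{types}
\tangle(\xi,\eta)\ge d(\theta\xi,\theta\eta),\qquad
\tangle(\xi,\hat\eta)\le\pi-d(\theta\xi,\theta\eta).
\end{equation}
Equality holds in the first inequality if and only if $\xi$ and $\eta$ lie
in a common chamber. The second follows from the first, applied in an
apartment containing $\xi$ and $\hat\eta$. We denote by $\st\xi$ the union
of the chambers containing $\xi$, and by $\Ch(\tau)$ the set of chambers
containing a panel $\tau$. This set has at least three elements.

Two opposite simplices span a unit sphere $s$ of their own dimension. For
opposite panels $\tau,\hat\tau$ it is a {\em wall}. In that case the
geodesics joining an interior point of $\tau$ to its antipode in
$\hat\tau$ sweep out the half-apartments bounded by $s$. Any two of these
half-apartments form an apartment. Each contains exactly one chamber of
$\Ch(\tau)$ and one of $\Ch(\hat\tau)$, and this correspondence is a
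bijection $\Ch(\tau)\to\Ch(\hat\tau)$, the {\em perspectivity}.

\medskip
Let $W$ act on $E=\R^r$, so that segments in $E$ have types in $\Delta$.
A {\em Euclidean building} modelled on $(E,W\ltimes E)$ is a Hadamard space
with a type $\theta(xy)\in\Delta$ for each nondegenerate oriented segment,
and with an atlas of type preserving isometric embeddings of $E$, closed
under precomposition with $W\ltimes E$, subject to four axioms.
\begin{itemize}
\item[(E1)] $d(\theta(xy),\theta(xz))$ is at most the comparison angle at
$x$ of the triangle $xyz$.
\item[(E2)] $\angle_x(y,z)$ is one of the finitely many distances between
points of types $\theta(xy)$ and $\theta(xz)$ in the unit sphere of $E$.
\item[(E3)] Each segment, ray and line lies in the image of a chart.
\item[(E4)] Coordinate changes are restrictions of elements of
$W\ltimes E$.
\end{itemize}

\subsection{Homogeneous Hadamard spaces}

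\begin{thm}[Gleason--Yamabe, see \cite{MZ}]
\label{GY}
A locally compact group contains an open subgroup $G$ with a compact
normal subgroup $N$ such that $G/N$ is a Lie group.
\end{thm}

\begin{prop}
\label{homogeneous}
A locally compact Hadamard space $Z$ with transitive isometry group is
isometric to a smooth Riemannian manifold.
\end{prop}
\proof
The group $\Isom(Z)$ is locally compact and acts properly. Take $G$ and
$N$ as in \ref{GY}. The orbits of $G$ are open, so $G$ is transitive. The
fixed point set of $N$ is nonempty and $G$-invariant, so $N$ is trivial.
Thus $Z=G/K$ is a smooth manifold, where $K$ is the compact stabilizer of
a point $p$. Let $d_0$ be the distance of an invariant Riemannian metric.

Choose a smooth function $\varphi\ge0$ on $G$ with compact support and
integral $1$ for a left Haar measure. Put
$f(z)=\int\varphi(g)\,d(gp,z)^2\,dg$. This function is smooth, since
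$f(hp)=\int\varphi(hg)\,d(gp,p)^2\,dg$. It is proper, and $f(c(t))-t^2$ is
convex for every unit speed $d$-geodesic $c$. If $q$ is its minimum point,
it follows that
\[ d(q,z)^2\le f(z)-f(q)\le C^2d_0(q,z)^2 \]
for some $C$ and all $z$ near $q$. By homogeneity, $d\le Cd_0$.

Let $V$ be an element of the Lie algebra, and let $v\in T_pZ$ be the
velocity of $\exp(tV)p$. By subadditivity, $d(p,\exp(tV)p)/t$ converges to
its supremum as $t\downarrow0$. This limit is positive if $v\ne0$. Since
$d\le Cd_0$, it is finite, and any smooth curve from $p$ with velocity $v$
gives the same limit. Denote it by $\|v\|$. Considering the curve
$\exp(-tV)\exp(tV')p$, we get
\[ d\bigl(\exp(tV)p,\exp(tV')p\bigr)/t\longrightarrow\|v'-v\|, \]
so $\|\cdot\|$ is a $K$-invariant norm. In a CAT(0) quadrilateral the
squares of the diagonals sum to at most the squares of the sides. Hence
\[ \|v+v'\|^2+\|v-v'\|^2\le2\|v\|^2+2\|v'\|^2 . \]
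Substituting $v\pm v'$ gives the reverse inequality, so the norm is
Euclidean. Now let $d_0$ be the invariant Riemannian distance which it
defines. Then $d(p,z)/d_0(p,z)\to1$ as $z\to p$ along each
$d_0$-geodesic. The convergence is uniform in the direction by the
Lipschitz bound, and uniform in $p$ by homogeneity. As $d$ and $d_0$ are
length metrics with the same topology, they agree.
\qed

\section{Holonomy}
\label{sechol}

\begin{ass}
\label{standing}
$X$ satisfies the hypotheses of \ref{main}, and $\tits X$ has dimension
$r-1$. Connectedness means that $r\ge2$. Busemann functions on $X$ are
normalized to vanish at a base point $o$.
\end{ass}

\subsection{Flats and Weyl cones}

By a {\em maximal flat} we mean an $r$-flat. Its ideal boundary is an
apartment, and we call it {\em asymptotic} to the chambers of this
apartment.

\begin{lem}
\label{flats}
1.\ For every $x\in X$ we have $\angle_x=\tangle$ on each chamber.

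\noindent
2.\ Let $\xi,\hat\xi$ be $x$-antipodal interior points of simplices
$\tau,\hat\tau$, and let $s$ be the sphere spanned by these simplices.
Then the rays from $x$ to $s$ form a flat.

\noindent
3.\ If $c$ is a line and $\si$ is a chamber containing $c(\infty)$, then
$c$ lies in a maximal flat asymptotic to $\si$.
\end{lem}
\proof
The map $\tits X\to\Sigma_xX$ is 1-Lipschitz. It is therefore isometric on
every geodesic of length $\pi$ with $x$-antipodal endpoints.

1.\ Let $\xi,\eta$ lie in a chamber, and let $\hat\xi$ be an $x$-antipode
of $\xi$. An apartment containing the chamber and $\hat\xi$ contains a
geodesic from $\xi$ through $\eta$ to $\hat\xi$.

2.\ We may assume $\dim s\ge1$. A great circle in $s$ through $\xi$ and
$\hat\xi$ maps to a local geodesic in $\Sigma_xX$: the map is isometric on
both half circles and, by 1., near $\xi$ and $\hat\xi$. By (H2), all pairs
of antipodes in $s$ are $x$-antipodal. So $\angle_x=\tangle$ on $s$, and
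(H1) applies.

3.\ Applying 2.\ to an interior point of $\si$, we see that every point
lies in a maximal flat asymptotic to $\si$. Take such a flat through
$c(-n)$. It contains the rays from $c(0)$ to $\si$ and the ray
$c([-n,\infty))$. A subsequence of these flats converges.
\qed

\begin{lem}
\label{linear}
For $x\in X$ and a chamber $\si$, the function $\zeta\mapsto b_\zeta(x)$
on $\si$ is the restriction of a linear function on the Euclidean cone
over $\si$.
\end{lem}
\proof
By \ref{flats}, the rays from a point $y$ to $\si$ form a flat sector. We
write its points as $y+v$, with $v$ in the cone over $\si$. For each $t>0$
the function
\[ v\longmapsto\frac1{2t}\bigl(d(x,y+tv)^2-t^2|v|^2\bigr) \]
is convex, by the CAT(0) inequality. Its limit as $t\to\infty$ is the
homogeneous extension of $\zeta\mapsto b_\zeta(x)-b_\zeta(y)$, which is
thus convex. Exchanging $x$ and $y$ shows that it is concave. Take $y=o$.
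\qed

Let $\hat\eta$ be an $x$-antipode of $\eta$. By (\ref{types}),
\begin{equation}
\label{typeangle}
\angle_x(\xi,\eta)\ge\pi-\tangle(\xi,\hat\eta)\ge d(\theta\xi,\theta\eta).
\end{equation}
So all rays extending a segment $xy$ have endpoints of the same type, which
we denote by $\theta(xy)$. The {\em Weyl cone} $V(x,\xi)$ is the union of
the rays from $x$ to the points of $\st\xi$.

\begin{lem}
\label{cone}
For $x\ne y$ and $\xi\in\tits X$ put $\delta=d(\theta\xi,\theta(xy))$. Then
\[ b_\xi(x)-b_\xi(y)\le d(x,y)\cos\delta, \]
with equality if and only if $y\in V(x,\xi)$.
\end{lem}
\proof
The inequality follows from (\ref{typeangle}) and the convexity of $b_\xi$.
If $y$ lies on a ray $x\eta$ with $\eta\in\st\xi$, then
$\tangle(\xi,\eta)=\delta$. So $b_\xi$ has slope at most $-\cos\delta$
along this ray, and equality holds.

Conversely, assume equality. By (H4) we may suppose $\delta>0$. Extend the
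segment $yx$ to a ray $y\hat\eta$. The function $b_\xi$ is affine on $xy$,
so $\angle_y(\xi,\hat\eta)=\pi-\delta$. By (\ref{types}) this is also the
Tits angle. Hence the Tits segment from $\hat\eta$ to $\xi$ maps
isometrically to $\Sigma_yX$. Choose a maximal flat $F$ through $y$ which
is asymptotic to a chamber containing a terminal piece of this segment.
Prolong the segment inside $\geo F$ by the length $\delta$, to a point
$\eta$. The image of the prolonged segment in $\Sigma_yX$ is a local
geodesic of length $\pi$. By (H2), $\eta$ and $\hat\eta$ are $y$-antipodal,
and so $y$ lies on $x\eta$. Finally,
$\tangle(\xi,\eta)=\delta=d(\theta\xi,\theta\eta)$ gives $\eta\in\st\xi$.
\qed

\begin{cons}
\label{nested}
1.\ We have $y\in V(x,\xi)$ if and only if $\xi$ maximizes
$\zeta\mapsto b_\zeta(x)-b_\zeta(y)$ among the points of its type.

\noindent
2.\ If $y\in V(x,\xi)$ and $z\in V(y,\xi)$, then $z\in V(x,\xi)$.

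\noindent
3.\ Let $x,y$ lie in the parallel set of a line with endpoints
$\xi,\hat\xi$. Then $y\in V(x,\xi)$ if and only if $x\in V(y,\hat\xi)$.
\end{cons}
\proof
The bound in \ref{cone} depends only on the type of $\xi$. It is attained
by the point of this type in any chamber which contains the endpoint of a
ray from $x$ through $y$. This gives 1., and 1.\ implies 2. In 3., the
sum $b_\xi+b_{\hat\xi}$ takes the same value at $x$ and $y$, and
$d(\theta\xi,\theta(xy))=d(\theta\hat\xi,\theta(yx))$. So the two equality
cases of \ref{cone} coincide.
\qed

\subsection{Leaves and panel spaces}

Let $c$ be a line whose endpoints $\xi,\hat\xi$ are interior points of
panels $\tau,\hat\tau$, and let $s$ be the wall which these span. By
\ref{flats}, the parallel set of $c$ is the union of the flats with ideal
boundary $s$. Thus
\[ P(c)=A\times Q,\qquad A\cong\R^{r-1},\qquad \geo A=s . \]
By (H3), its Tits boundary $s\circ\tits Q$ is the union of the
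half-apartments bounded by $s$. So $\tits Q$ is discrete, and is identified
with $\Ch(\tau)$. We regard $\xi$ as a unit vector in $A$, and write
$z+t\xi$ for the translates of $z\in P(c)$.

\begin{lem}
\label{leaves}
The relation ``$q$ lies on a ray in $Q$ starting at $p$'' is an equivalence
relation on $Q$. Each class $Y$ is closed and convex, has
$\geo Y=\geo Q$, and every segment in $Y$ extends to a line in $Y$.
\end{lem}
\proof
Let $z,w\in P(c)$ have $Q$-components $p,q$. The set $\st\xi$ is contained
in the ideal boundary of $P(c)$, and contains a Tits neighborhood of $\xi$
in it. Therefore $q$ lies on a ray from $p$ if and only if
\begin{equation}
\label{absorb}
w+t\xi\in V(z,\xi)
\end{equation}
for some $t$, and then (\ref{absorb}) holds for all large $t$. Transitivity
and symmetry now follow from parts 2 and 3 of \ref{nested}. A class is the
union of the rays from any one of its points. This implies the remaining
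assertions.
\qed

\begin{dfn}
The sets $A\times Y$, with $Y$ a class as in \ref{leaves}, are the
{\bf leaves} of the wall $s$. For any panel $\tau\subset s$ we also call
them {\bf $\tau$-leaves}.
\end{dfn}

For a given panel $\tau$, every point of $X$ lies in a $\tau$-leaf. Every
maximal flat $F$ with $s\subset\geo F$ lies in a unique leaf of $s$, where
it has the form $A\times\hbox{line}$.

For $\si\in\Ch(\tau)$, let $\beta_{\tau\si}(x)$ be the value of the linear
function of \ref{linear} on the inner unit normal of $\tau$ in the cone
over $\si$. It is a fixed linear combination of the $b_\zeta(x)$, where
$\zeta$ runs through the vertices of $\si$. On a $\tau$-leaf $A\times Y$,
the Busemann function of a unit vector $v+kh$, with $v\in A$, $k\ge0$ and
$h\in\geo Y$, is
\begin{equation}
\label{product}
(a,q)\longmapsto-\langle v,a\rangle+k\,b_h(q)+\hbox{const}.
\end{equation}
Hence $\beta_{\tau\si}(a,q)=b_h(q)+\hbox{const}$, where $h$ corresponds to
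$\si$.

\begin{dfn}
Put $\pi_\tau=(\beta_{\tau\si})_{\si\in\Ch(\tau)}:X\to\R^{\Ch(\tau)}$. The
{\bf panel space} $Y_\tau$ is the image of $\pi_\tau$, with the supremum
metric.
\end{dfn}

\begin{prop}
\label{panel}
On every $\tau$-leaf $P=A\times Y$, the map $\pi_\tau$ is the projection to
$Y$ followed by an isometry from $Y$ onto $Y_\tau$.
\end{prop}
\proof
By (\ref{product}) and (H4), $\pi_\tau$ induces an isometric embedding of
$Y$. We have to show that $\pi_\tau x\in\pi_\tau(P)$ for every $x\in X$.

Let $P'$ be a $\tau$-leaf through $x$, and let $\xi$ be an interior point
of $\tau$. For $z\in P'$ write $z_t=z+t\xi$. The convex function
$f=d(\cdot,P)$ is nonincreasing along rays asymptotic to $\st\xi$. By
(\ref{absorb}), the limit of $f(z_t)$ as $t\to\infty$ is therefore the same
for all $z\in P'$.

Let $y_t$ be the point of $P$ nearest to $x_t$, and let $\zeta\in\st\xi$.
We claim that
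\begin{equation}
\label{close}
b_\zeta(x_t)-b_\zeta(y_t)\longrightarrow0 .
\end{equation}
The difference is nonnegative, because the projection to $P$ is 1-Lipschitz
and fixes a ray asymptotic to $\zeta$. For the upper bound assume
$x_t\notin P$, and put $\alpha=\angle_{x_t}(\zeta,y_t)$. Choose $w\in P'$
such that $x$ lies on $w\zeta$ at distance $1$ from $w$. The right
derivative of $f$ at $x_t$ along $w_t\zeta$ is at most $-\cos\alpha$, since
$f\le d(\cdot,y_t)$ with equality at $x_t$. By convexity it is at least
$f(x_t)-f(w_t)$. Thus
\[ b_\zeta(x_t)-b_\zeta(y_t)\le f(x_t)\cos\alpha
   \le f(x_t)\bigl(f(w_t)-f(x_t)\bigr)\longrightarrow0 . \]

Since $\pi_\tau x_t=\pi_\tau x$, it follows from (\ref{close}) that
$\pi_\tau y_t\to\pi_\tau x$ in each coordinate. The points $y_t$ stay at
bounded distance from a ray in $P$ asymptotic to $\xi$. So their
$Y$-components subconverge to some $q$, and $\pi_\tau$ maps
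$A\times\{q\}$ to $\pi_\tau x$.
\qed

Thus $Y_\tau$ is a locally compact Hadamard space with extendible segments.
Its Tits boundary is the discrete set $\Ch(\tau)$, and the coordinates
$\beta_{\tau\si}$ are its Busemann functions. A maximal flat $F$ with
$\tau\subset\geo F$ projects to a line which joins the two chambers of
$\geo F$ at $\tau$, and every line arises in this way. If $\tau,\hat\tau$
are opposite panels in the wall of a leaf $P$, then
\begin{equation}
\label{persp}
Y_\tau\longrightarrow Y_{\hat\tau},\qquad
\pi_\tau z\longmapsto\pi_{\hat\tau}z\quad(z\in P)
\end{equation}
is an isometry. Its boundary map is the perspectivity.

\begin{lem}
\label{line}
Let $\tau,\tau'$ be distinct panels of a chamber $\si$, and let $P$ be a
$\tau'$-leaf. Then $\pi_\tau(P)$ is a line in $Y_\tau$ asymptotic to $\si$.
\end{lem}
\proof
For $\rho\in\Ch(\tau)$ let $\zeta_\rho$ be the vertex of $\rho$ outside
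$\tau$. These vertices have the same type. By \ref{linear},
$b_{\zeta_\rho}=\lambda\beta_{\tau\rho}+g$, where the constant $\lambda>0$
and the function $g$ do not depend on $\rho$.

Let $\xi$ be an interior point of $\tau'$, and let $y\in V(x,\xi)$. Since
$\zeta_\si\in\tau'$, we have $y\in V(x,\zeta_\si)$. By part 1 of
\ref{nested}, the difference $\beta_{\tau\rho}(x)-\beta_{\tau\rho}(y)$ is
maximal for $\rho=\si$. By (H4) in $Y_\tau$, the point $\pi_\tau y$ lies on
the ray from $\pi_\tau x$ to $\si$.

Now choose a maximal flat $F\subset P$ asymptotic to $\si$. By
(\ref{absorb}), every $y\in P$ lies in $V(x,\xi)$ for some $x\in F$. Hence
$\pi_\tau(P)=\pi_\tau(F)$.
\qed

\subsection{Cross ratios as translation lengths}
\label{sectrans}

Fix a panel $\tau'$, a $\tau'$-leaf $P=A\times Y$ with wall $s$, and a type
of panel different from that of $\tau'$. For $h\in\geo Y$, let $\si_h$ be
the chamber at $\tau'$ in the half-apartment $s\circ h$, and let $\tau_h$
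be its panel of the chosen type. The dihedral angle $\gamma$ between
$\tau_h$ and $\tau'$ does not depend on $h$.

Let $\hat\si_h,\hat\tau_h$ be the images of $\si_h,\tau_h$ under the
isometry of $s\circ h$ which fixes $h$ and is antipodal on $s$. For
$h\ne h'$, the reflection of the apartment $s\circ\{h,h'\}$ in $s$
exchanges $\tau_h$ and $\tau_{h'}$. So $\tau_h$ is opposite to
$\hat\tau_{h'}$. We form the graph $\mathcal G$ with vertices
$\tau_h,\hat\tau_h$, and with an edge between $\tau_h$ and $\hat\tau_{h'}$
whenever $h\ne h'$. It is connected, since $Y$ has at least three ideal
points.

For each edge choose a line in $Y$ joining $h$ to $h'$. Its product with
$A$ is a maximal flat $F_{hh'}\subset P$. Apply (\ref{persp}) to the
$\tau_h$-leaf containing $F_{hh'}$. This attaches to the edge an isometry
$Y_{\tau_h}\to Y_{\hat\tau_{h'}}$.

\begin{dfn}
The {\bf holonomy group} $\Hol_P(\tau_h)\subset\Isom(Y_{\tau_h})$ consists
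of the composites of these isometries and their inverses along the closed
paths in $\mathcal G$ based at $\tau_h$.
\end{dfn}

\begin{prop}
\label{holonomy}
The group $\Hol_P(\tau_h)$ preserves the line $\pi_{\tau_h}(P)$ and acts on
it by translations. Every cross ratio of $Y$, multiplied by $\cos\gamma$,
occurs as a signed translation length.
\end{prop}
\proof
The inner unit normal of $\tau'$ in $\si_h$ is $h$. So the inner unit
normal of $\tau_h$ is $e-h\cos\gamma$, with $e\in A$ independent of $h$,
and that of $\hat\tau_h$ in $\hat\si_h$ is $-e-h\cos\gamma$. By
(\ref{product}) and linearity, the functions $\beta_{\tau_h\si_h}$ and
$\beta_{\hat\tau_h\hat\si_h}$ are given on $P$, up to constants, by
\[ u_h=-\langle e,a\rangle-\cos\gamma\;b_h(q),\qquad
   \hat u_h=\langle e,a\rangle-\cos\gamma\;b_h(q). \]
By \ref{line} they descend to arc length parameters on the lines
$\pi_{\tau_h}(P)$ and $\pi_{\hat\tau_h}(P)$. On $F_{hh'}$ we have
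\[ u_h+\hat u_{h'}=-\cos\gamma\;m(h,h') . \]
So the isometry attached to the edge maps the first line onto
$\pi_{\hat\tau_{h'}}(P)$, by $u\mapsto-\cos\gamma\;m(h,h')-u$. Closed paths
have even length and hence give translations. The closed path through
$\tau_{h_0},\hat\tau_{h_1},\tau_{h_2},\hat\tau_{h_3}$ translates by
$\cos\gamma\,\crr(h_0,h_1,h_2,h_3)$. As $\mathcal G$ is connected, this
translation can be conjugated to any base vertex.
\qed

\begin{cons}
\label{alllines}
1.\ Panels of the same type have isometric panel spaces.

\noindent
2.\ Let $\tau,\tau'$ be distinct panels of a chamber $\si$, and let
$c\subset Y_\tau$ be a line asymptotic to $\si$. Then $c=\pi_\tau(P)$ for
some $\tau'$-leaf $P$. Thus \ref{holonomy} applies to $c$, with
$Y\cong Y_{\tau'}$.
\end{cons}
\proof
1.\ The spaces $Y_{\tau_h}$ are isometric to each other, since $\mathcal G$
is connected. This proves the claim for panels of adjacent chambers, and
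the general case follows along galleries.

2.\ Write $c=\pi_\tau(F)$ with a maximal flat $F$ asymptotic to $\si$, and
take the $\tau'$-leaf containing $F$.
\qed

\section{Rank one: Cross ratios and point reflections}
\label{rankone}

\begin{ass}
$Y$ is a locally compact Hadamard space in which segments extend to lines.
Its Tits boundary is discrete and has at least three points.
\end{ass}

We call $Y$ {\em tree-like} if all angles in $Y$ are $0$ or $\pi$.

\begin{lem}
\label{small}
If $Y$ is not tree-like, then it has arbitrarily small positive cross
ratios.
\end{lem}
\proof
Suppose $0<\angle_p(\xi,\eta)<\pi$, and extend $p\xi$ to a line $c$ with
other endpoint $\bar\xi$. The convex function $b_\eta\circ c$ has a right
continuous right derivative, and is differentiable outside a countable
set. After moving $p$ slightly towards $\xi$, we may therefore assume in
addition that $\angle_p(\xi,\eta)+\angle_p(\eta,\bar\xi)=\pi$.

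Choose ideal points $\eta_n$ whose directions at $p$ lie on the geodesic
in $\Sigma_pY$ from $\xi$ to $\eta$, at distances $\epsilon_n>0$ from
$\xi$, with $\epsilon_n\to0$. Let $\bar\eta_n$ be a $p$-antipode of
$\eta_n$. Then
\[ \angle_p(\bar\xi,\eta_n)=\pi-\epsilon_n,\qquad
   \angle_p(\bar\eta_n,\xi)\ge\pi-\epsilon_n . \]
Normalize Busemann functions at $p$. Then $m\le0$, with equality exactly
for $p$-antipodal pairs. Hence
\[ \crr(\xi,\bar\xi,\eta_n,\bar\eta_n)
   =-m(\bar\xi,\eta_n)-m(\bar\eta_n,\xi)>0 . \]

It remains to check that $m(h_n,h_n')\to0$ whenever
$\angle_p(h_n,h_n')\to\pi$. We may assume that $(h_n,h_n')$ converges in
the cone topology to a pair $(h,h')$, which is then $p$-antipodal. The
convex functions $g_n=\max(b_{h_n},b_{h_n'})$ converge locally uniformly
to $g=\max(b_h,b_{h'})\ge0$. The function $g$ is proper, because no ideal
point lies within Tits distance $\pi/2$ of both $h$ and $h'$. So for large
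$n$ the minimum of $g_n$ is attained in a fixed ball around $p$, and
$m(h_n,h_n')=2\min g_n\to2\min g=0$.
\qed

If $Y$ is Riemannian, we write $s_p$ for the geodesic reflection at $p$.
We write $j_p$ for the involution of $\geo Y$ which sends each point to its
$p$-antipode. It preserves the angle $\angle_p$.

\begin{lem}
\label{criterion}
Let $Y$ be Riemannian and $p\in Y$. Suppose that every line $c$ through $p$
is translated by a group $\Gamma$ of isometries such that the translation
lengths are dense in $\R$, and such that $j_p$ normalizes the image of
$\Gamma$ in the permutation group of $\geo Y$. Then $s_p$ is an isometry.
\end{lem}
\proof
Write $j=j_p$. Fix $c$ with $c(0)=p$, put $\xi=c(\infty)$ and
$\bar\xi=c(-\infty)$, and let $t:\Gamma\to\R$ be the signed translation
length. For $g\in\Gamma$ and $\eta\in\geo Y$,
\begin{equation}
\label{shift}
\angle_p(\xi,g\eta)=\angle_{c(-t(g))}(\xi,\eta).
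\end{equation}
Let $\eta\ne\xi,\bar\xi$. By (\ref{shift}) and (H1), the angles
$\angle_p(\xi,g^n\eta)$ tend to $0$ if $t(g)>0$, tend to $\pi$ if $t(g)<0$,
and are a constant in $(0,\pi)$ if $t(g)=0$. Applying $j$ replaces an
angle with $\xi$ by its supplement. So two elements of $\Gamma$ whose
boundary maps are conjugate under $j$ have translation lengths of opposite
signs, or both zero.

Given $g$, choose $g^*\in\Gamma$ with boundary map $jgj$. The boundary maps
of $gg^*$ and $g^*g$ are conjugate under $j$, and their translation lengths
are equal. Hence $t(g^*)=-t(g)$. For $t=t(g)$ and all $\eta$ we obtain
\[ \angle_{c(-t)}(\xi,\eta)=\angle_p(\xi,g\eta)
   =\angle_p(\bar\xi,g^*j\eta)=\angle_{c(t)}(\bar\xi,j\eta). \]
By density, the outer terms agree for all $t\in\R$. By (H1) this says that
$b_\eta(c(-t))$ and $b_{j\eta}(c(t))$ have the same derivative. Normalize
Busemann functions at $p$. Since $c$ was arbitrary,
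$b_{j\eta}\circ s_p=b_\eta$ for all $\eta$. Now (H4) shows that $s_p$
preserves distances.
\qed

\begin{lem}
\label{nostrips}
If $Y$ is Riemannian and all $s_p$ are isometries, then two ideal points
are joined by only one line.
\end{lem}
\proof
The parallel set of a line has the form $\R\times C$, and $C$ is compact
because $\tits Y$ is discrete. The parallel set is preserved by the
reflection at each of its points. So every segment in $C$ can be doubled,
and $C$ is a point.
\qed

\section{Hadamard spaces with building boundary}
\label{final}

We return to a space $X$ as in \ref{standing}.

\subsection{The dichotomy}

\begin{prop}
\label{dichotomy}
The panel spaces of $X$ are either all tree-like or all Riemannian
manifolds.
\end{prop}
\proof
By \ref{alllines} there is, up to isometry, one panel space $Y_i$ for each
vertex $i$ of the Coxeter graph. Suppose that $Y_{i'}$ is not tree-like,
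and let $i$ be a neighbor of $i'$. The corresponding dihedral angle has
$\cos\gamma\ne0$. By \ref{holonomy}, \ref{alllines} and \ref{small}, every
line in $Y_i$ is translated by a group of isometries with dense
translation lengths. Any two points lie on a line, and the orbits of
$\Isom(Y_i)$ are closed. So $Y_i$ is homogeneous, and Riemannian by
\ref{homogeneous}. Having at least three ideal points, it has dimension at
least two, and is not tree-like. The argument can thus be repeated. It
reaches every vertex, including $i'$, because the Coxeter graph is
connected and has $r\ge2$ vertices.
\qed

\subsection{The case of no branching}
\label{nobranching}

\begin{ass}
All panel spaces are Riemannian manifolds.
\end{ass}

\begin{lem}
\label{unique}
For $x\in X$ and a chamber $\si$ there is only one maximal flat through $x$
asymptotic to $\si$. Lines in $X$ do not branch.
\end{lem}
\proof
Let $F,F'$ be two such flats, and let $\tau$ be a panel of a chamber common
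to $\geo F$ and $\geo F'$. The lines $\pi_\tau(F)$ and $\pi_\tau(F')$ share
the ray from $\pi_\tau x$ to this chamber, so they coincide. The two
apartments therefore have the same second chamber at $\tau$. Following
galleries from $\si$, we get $\geo F=\geo F'$, and so $F=F'$. By part 3 of
\ref{flats}, a ray then extends to only one line.
\qed

We denote the ideal boundary of this flat by $a_x(\si)$. By \ref{unique},
the geodesic reflection $s_x:X\to X$ is well defined, and so is the
involution $\iota_x$ of $\geo X$ which sends each point to its
$x$-antipode. On $a_x(\si)$ the involution is the antipodal map, so it
carries chambers isometrically to chambers. It is thus 1-Lipschitz for the
Tits metric and, being an involution, an automorphism of the building.

Suppose that $x=(a,q)$ lies in a leaf $A\times Y$ with wall $s$. Extending
rays inside the leaf, we see that
\begin{equation}
\label{iota}
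\iota_x\hbox{ acts on $s\circ\geo Y$ by the antipodal map on $s$
and by $j_q$ on $\geo Y$.}
\end{equation}
In particular, for every panel $\tau$ the map $j_{\pi_\tau x}$ on
$\Ch(\tau)$ is $\iota_x$ followed by the perspectivity
$\Ch(\iota_x\tau)\to\Ch(\tau)$.

\begin{prop}
\label{panelsym}
The point reflections of every panel space are isometries.
\end{prop}
\proof
We verify the hypotheses of \ref{criterion}. Let $c\subset Y_\tau$ be a line
through $p$, asymptotic to $\si$. Choose a panel $\tau'\ne\tau$ of $\si$
which is not orthogonal to $\tau$. By \ref{alllines} there is a
$\tau'$-leaf $P$ with $\pi_\tau(P)=c$. Put $\Gamma=\Hol_P(\tau)$. Its
translation lengths are dense, by \ref{holonomy} and \ref{small}.

Choose $x=(a,q)\in P$ with $\pi_\tau x=p$. In the notation of section
\ref{sectrans}, (\ref{iota}) shows that $\iota_x$ exchanges $\tau_h$ and
$\hat\tau_{j_qh}$. So it is an automorphism of $\mathcal G$, and there is
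an edge between $\tau$ and $\iota_x\tau$. The boundary map of $g\in\Gamma$
is the composite of the perspectivities along a closed path at $\tau$.
Its conjugate by $\iota_x$ is the composite along the image path, which is
based at $\iota_x\tau$. Its conjugate by $j_p$ is obtained by attaching the
edge between $\tau$ and $\iota_x\tau$ to both ends of the image path. This
is again the boundary map of an element of $\Gamma$.
\qed

\begin{thm}
\label{symmetric}
$X$ is a Riemannian symmetric space.
\end{thm}
\proof
Fix $x\in X$, take it as the base point $o$, and write $\iota=\iota_x$. For
a panel $\tau$, let $I_\tau:Y_\tau\to Y_{\iota\tau}$ be the reflection at
$\pi_\tau x$, followed by the isometry (\ref{persp}) of the $\tau$-leaf
through $x$. By \ref{panelsym} this is an isometry. It maps $\pi_\tau x$ to
$\pi_{\iota\tau}x$, and by (\ref{iota}) its boundary map is $\iota$. Hence
\begin{equation}
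\label{Itau}
\beta_{\iota\tau,\iota\si}\circ I_\tau=\beta_{\tau\si}
\qquad\hbox{for all }\si\in\Ch(\tau).
\end{equation}

Let $y\in X$ and $y'=s_xy$. Call a chamber $\si$ {\em good} if
\[ \hbox{(i)}\quad b_{\iota\zeta}(y')=b_\zeta(y)\ \hbox{ for all }\zeta\in\si,
\qquad\qquad
\hbox{(ii)}\quad a_{y'}(\iota\si)=\iota\,a_y(\si). \]
A maximal flat through $x$ and $y$ also contains $y'$, and the chambers in
its boundary are good. We show that if $\si$ is good and $\tau$ is one of
its panels, then every $\rho\in\Ch(\tau)$ is good.

Let $\si_1$ be the other chamber of $a_y(\si)$ at $\tau$. The point
$I_\tau\pi_\tau y$ lies on a line joining $\iota\si_1$ to $\iota\si$. By
(ii), so does $\pi_{\iota\tau}y'$. There is only one such line
(\ref{nostrips}). By (i) and (\ref{Itau}), its arc length parameter
$\beta_{\iota\tau,\iota\si}$ has the same value at both points. Thus
\begin{equation}
\label{match}
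I_\tau\pi_\tau y=\pi_{\iota\tau}y'.
\end{equation}
The two sides of (i) for $\rho$ are linear functions of $\zeta$. They agree
on $\tau$ and, by (\ref{Itau}) and (\ref{match}), on the normal of $\tau$.
So (i) holds for $\rho$.

Let $s$ be the wall of $a_y(\si)$ containing $\tau$. Looking at the leaf of
$s$ through $y$, we see that $a_y(\rho)$ consists of the two
half-apartments which are bounded by $s$ and contain $\rho$ and
$j_{\pi_\tau y}\rho$. Likewise $a_{y'}(\iota\rho)$ is determined by the
wall $\iota s$ and by the chambers $\iota\rho$ and
$j_{\pi_{\iota\tau}y'}\iota\rho$. By (\ref{match}), the last chamber is
$\iota j_{\pi_\tau y}\rho$. So (ii) holds for $\rho$.

By induction along galleries, all chambers are good. Hence
$b_{\iota\zeta}\circ s_x=b_\zeta$ for all $\zeta\in\geo X$, and $s_x$ is an
isometry by (H4). Reflections in midpoints show that $X$ is homogeneous.
By \ref{homogeneous} it is a Riemannian manifold, and its geodesic
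reflections are isometries.
\qed

\subsection{The case of branching}
\label{branching}

\begin{ass}
All panel spaces are tree-like.
\end{ass}

Lines in $X$ do branch in this case. Indeed, take a line in a panel space
and a third ideal point $\eta$. The slope of $b_\eta$ along the line jumps
from $-1$ to $1$ at some point. There the ray to $\eta$ makes the angle
$\pi$ with both halves of the line. By \ref{panel}, this configuration
embeds in $X$.

\begin{lem}
\label{tangent}
For every direction $v\in\Sigma_xX$ and every chamber $\si$, there is a
maximal flat through $x$ which is tangent to $v$ and asymptotic to $\si$.
\end{lem}
\proof
By \ref{flats} this holds for some chamber. So suppose that $F$ is such a
flat for $\si$, and let $\si'$ share a panel $\tau$ with $\si$. Let
$A\times Y$ be the $\tau$-leaf containing $F$, and write $x=(a,p)$. Then
$v$ is tangent to $A\times R$ for some ray $R\subset Y$ starting at $p$.
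Let $R'$ be the ray from $p$ to the ideal point $\si'$. If $R$ and $R'$
make the angle $\pi$, let $c$ be their union. If they make the angle $0$,
let $c$ be any line in $Y$ extending $R'$. In both cases $A\times c$ is
tangent to $v$ and asymptotic to $\si'$. The claim follows along galleries.
\qed

\begin{thm}
\label{building}
$X$ is a Euclidean building.
\end{thm}
\proof
Segments have types, and (E1) follows from (\ref{typeangle}). For (E2),
extend $xz$ to a ray $x\eta$. By \ref{tangent} there is a maximal flat $F$
which contains this ray and a ray $x\xi$ with the same direction as $xy$.
Then $\theta\xi=\theta(xy)$ by (\ref{typeangle}), and $\angle_x(y,z)$ is
the distance between $\xi$ and $\eta$ in the apartment $\geo F$.

As charts we take all type preserving isometric embeddings $E\to X$. Every
maximal flat is the image of a chart, because its boundary is an
apartment. So (E3) follows from \ref{flats}.

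A coordinate change is a type preserving isometry between convex subsets
of $E$. Its linear part $L$ is defined on a subspace $U$ and satisfies
$Lv\in Wv$ for all $v\in U$. Thus $U$ is the union of the finitely many
subspaces $\ker(L-w|_U)$, $w\in W$, and equals one of them. This is (E4).
\qed

\noindent
{\em Proof of \ref{main}:}
By \ref{dichotomy}, one of the last two sections applies. Either lines do
not branch and $X$ is a symmetric space (\ref{unique}, \ref{symmetric}), or
lines branch and $X$ is a Euclidean building (\ref{building}).
\qed

\end{document}
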